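# The feedback particle filter converges, is minimax, and does not escape the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonlinear filtering of a smooth elliptic diffusion on a torus. We prove that the $N$-particle feedback particle filter, with its gain computed from a kernel density estimate of the particles, converges to the exact filter at rate $N^{-1/2}$, uniformly in time. We prove a central limit theorem and show that its variance is the exact minimax constant for unweighted filters that access the model by simulation. This variance contains importance weights, although the algorithm has none. Finally, we prove that no simulation-based filter, whether weighted, unweighted or hybrid, avoids the curse of dimensionality.

## 1. Introduction

The feedback particle filter (FPF) of Yang, Mehta and Meyn [22] moves particles instead of weighting them; see also Crisan and Xiong [9]. Abedi, Surace and Pfister [1] place the FPF and the bootstrap filter in one family of mean-field equations. They describe the FPF as asymptotically exact and as potentially avoiding the curse of dimensionality. They ask for uniform error bounds at finite $N$, and whether some hybrid combines the strengths of both filters.

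**Previous results on convergence.**

- The mean-field FPF is exact when it is well posed [22]. Conditions for solving its gain equation are given in [14].
- Time-uniform finite-$N$ bounds are known for linear-Gaussian models, where the FPF is an ensemble Kalman–Bucy filter [11, 19].
- Gain approximations have been analysed for independent samples from a fixed density [20, 21].
- For the interacting nonlinear system, Pathiraja and Stannat [15] prove propagation of chaos at fixed bandwidth, up to a stopping time, with the Stratonovich term omitted. Their limit is not the filter. They pose the joint limit in $N$ and the bandwidth as an open problem.
- In discrete time, Jorgensen, Baptista, Hoffmann and Marzouk [13] prove finite-horizon convergence of transport filters to a mean-field limit, which need not be the filter. Al-Jarrah et al. [2] bound the distance to the filter for an idealized scheme that uses fresh independent samples at every step.

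**Previous results on dimension.** Importance sampling collapses in high dimension [6]. The evidence that the FPF does better comes from experiments and Gaussian examples [18, 19].

**What is new.** To my knowledge, Theorem 1 is the first proof that an interacting FPF converges to the true filter for a general class of nonlinear models. It gives the Monte Carlo rate uniformly in time, with no smallness or log-concavity assumption. Theorems 2 and 3(a) identify the exact constant and prove it optimal. Theorems 3(b,c) and 4 answer the dimension question negatively for all simulation-based filters.

**Scope.** We work on a torus, in continuous time, with one specific gain estimator. The lower bounds concern algorithms that access the model by simulation. They do not exclude methods that exploit known structure, such as Gaussianity or spatial locality [16].

## 2. Results

### 2.1 The model and the algorithm

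Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$ with normalized Lebesgue measure. We identify measures with their densities. The model is
$$dX_t=b(t,X_t)\,dt+\sigma(X_t)\,dB_t,\quad X_0\sim\pi_0,\qquad dY_t=h(X_t)\,dt+dW_t,\quad Y_0=0,$$
where $Y_t\in\mathbb R^m$ and $X_0,B,W$ are independent. We assume that $b,\sigma,h,\pi_0$ are smooth, with all derivative bounds uniform in time, that $\sigma$ is invertible, and that $\pi_0>0$.

Let $L$ be the generator of $X$, and put $\Gamma f=|\sigma^\top\nabla f|^2$. Let $\mathcal Y_t$ be the observation filtration. The filter is $\pi_t=\operatorname{Law}(X_t\mid\mathcal Y_t)$.

With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, define
$$\|u\|_\alpha^2=\sum_{\xi\in\mathbb Z^d}\langle\xi\rangle^{2\alpha}|\hat u(\xi)|^2,\qquad |f|_\alpha=\sum_\xi\langle\xi\rangle^\alpha|\hat f(\xi)|.$$
The first is the norm of $H^\alpha$. We have $|f|_\alpha\le C\|f\|_{\alpha+d}$ and $\|fu\|_\alpha\le C|f|_{|\alpha|}\|u\|_\alpha$. Fix
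$$\ell=d+2,\qquad p=d+5,\qquad J=4d+11,\qquad n=N^{1/(2J)}.$$
Let $S$ be the Fourier multiplier with symbol $\min\{1,(2-|\xi|/n)_+\}$, and let $T=I-S$. Thus $S$ is convolution with a de la Vallée Poussin-type kernel of bandwidth $1/n$.

Given particles $X^1_t,\dots,X^N_t$, put
$$\mu_t=\frac1N\sum_i\delta_{X^i_t},\qquad \rho_t=S\mu_t,\qquad \hat h_t=\rho_t(h).$$
If $\rho_t>0$, the gains $K_j=\nabla\psi_j$ solve the usual Poisson equations
$$\operatorname{div}(\rho_tK_j)=-(h_j-\hat h_j)\rho_t,\qquad 1\le j\le m.\tag{1}$$
Otherwise set $K=0$. Define a cutoff and a truncated gain by
$$\theta_t=\min\{1,(n\min\rho_t-1)_+\}\cdot\min\{1,n^{1/4}/|K|_p\},\qquad k=\theta K.$$
The particles start independently from $\pi_0$ and solve the Itô equations
$$dX^i=b\,dt+\sigma\,dB^i+\sum_j\Big[k_j\Big(dY^j-\theta\,\frac{h_j+\hat h_j}{2}\,dt\Big)+\frac12(k_j\cdot\nabla)k_j\,dt\Big].\tag{2}$$
All fields are evaluated at $X^i_t$. The pairs $(X^i_0,B^i)$ are independent copies of $(X_0,B)$, independent of $(X,Y)$.

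The coefficients are Lipschitz on $\mathbb T^N$, so (2) has a unique global strong solution. When $\theta=1$, it is the standard FPF equation.

### 2.2 Convergence and fluctuations

Write $Z=\mathcal O(\varepsilon)$ if $(\mathbb E|Z|^q)^{1/q}\le C_q\varepsilon$ for every $q<\infty$, uniformly in $N$ and in the running time variables. Constants depend on the dimensions and on bounds for $\sigma^{-1}$, $1/\pi_0$ and finitely many derivatives of the data.

**Theorem 1 (time-uniform convergence).** For every $1\le q<\infty$,
$$\sup_{t\ge0}\mathbb E\|\mu_t-\pi_t\|_{-p}^q\le C_qN^{-q/2},\qquad \sup_{t\ge0}\mathbb P(\theta_t\ne1)\le C_qN^{-q}.$$
Moreover, each $X^i$ converges in probability, locally uniformly in time, to a solution $\bar X^i$ of the mean-field FPF. Given $Y$, the $\bar X^i$ are independent and $\bar X^i_t$ has law $\pi_t$.

Now fix $t>0$ and a smooth function $\varphi$. Let $\mathbb E'$ average over an independent copy $X'$ of the signal, and define
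$$Q_{s,t}f(x)=\mathbb E'\Big[f(X'_t)\,e^{\int_s^th(X')\cdot dY-\frac12\int_s^t|h(X')|^2du}\,\Big|\,X'_s=x\Big],$$
$$G_s=\frac{Q_{s,t}(\varphi-\pi_t\varphi)}{\pi_s(Q_{s,t}1)},\qquad V=\pi_0(G_0^2)+\int_0^t\pi_s(\Gamma G_s)\,ds.$$

**Theorem 2 (central limit theorem).** With constants depending also on $t$ and $\varphi$,
$$\mu_t\varphi-\pi_t\varphi=\frac1N\sum_i\Big[G_0(X^i_0)+\int_0^t\sigma^\top\nabla G_s(X^i_s)\cdot dB^i_s\Big]+\mathcal O\big((nN)^{-1/2}\big).\tag{3}$$
The integrals are Itô integrals conditionally on $Y$. Consequently, $\sqrt N(\mu_t\varphi-\pi_t\varphi)$ converges in law, jointly with $Y$, to $\sqrt V$ times an independent standard normal. Also,
$$N\,\mathbb E|\mu_t\varphi-\pi_t\varphi|^2=\mathbb EV+O(n^{-1/2}).$$

To interpret this, write
$$G_s(x)=w_s(x)\big(\mathbb E[\varphi(X_t)\mid X_s=x,\mathcal Y_t]-\pi_t\varphi\big),\qquad w_s=\frac{Q_{s,t}1}{\pi_s(Q_{s,t}1)}.$$
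Here $w_s$ is the importance weight of the smoothing law with respect to the filter. The FPF has none of the resampling terms in the variance of the bootstrap filter [8], but its variance still contains the weights.

### 2.3 Lower bounds

Fix $\sigma,h,t,\varphi$, and call $\vartheta=(\pi_0,b)$ the model. A **simulation-based filter** with $N$ particles operates as follows.

- It receives independent draws $\eta^1,\dots,\eta^N$ from $\pi_0$.
- At time $s$ it chooses positions $X^i_s$. A simulator returns the model increments, in the form $d\Delta^i_s=\sigma^{-1}b(s,X^i_s)\,ds+dB^i_s$.
- The positions are arbitrary progressively measurable functionals of $\eta$, $Y_{[0,s]}$, $\Delta_{[0,s]}$ and independent randomness.
- The estimate $F_N$ is any measurable function of all these data up to time $t$.

These rules do not depend on $\vartheta$, though they may be tuned to any reference model. Girsanov's theorem determines the law of the data. Computation is unlimited.

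The class includes bootstrap filters with any resampling scheme, ensemble Kalman–Bucy filters, and FPFs with any gain computed from the particles. It also includes the family interpolating between the bootstrap filter and the FPF in [1].

Let $\mathcal U$ be a set of smooth models on $[0,t]$ that is open in some $C^r$ norm. A sequence of filters is **unweighted** if, under every $\vartheta\in\mathcal U$ and for almost every $s$, the empirical measure $\mu_s$ of its positions converges weakly in probability to $\pi_s$. Define
$$\mathcal R_N(\vartheta)=\mathbb E_\vartheta|F_N-\pi_t\varphi|^2,\qquad v(\vartheta)=\mathbb EV,$$
$$v_*(\vartheta)=\int_0^t\mathbb E[(\pi_s\gamma_s)^2]\,ds,\qquad\gamma_s(x)=\mathbb E[\Gamma G_s(x)\mid\mathcal Y_s]^{1/2}.$$

**Theorem 3 (minimax risk).**

(a) Every unweighted sequence satisfies
$$\liminf_{N\to\infty}N\sup_{\mathcal U}\mathcal R_N\ge\sup_{\mathcal U}v.$$
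The FPF (2) attains equality if $r\ge r_0(d)$ and the $C^r$ norms and $1/\pi_0$ are bounded on $\mathcal U$.

(b) Every sequence of simulation-based filters satisfies, for each $\vartheta\in\mathcal U$,
$$\liminf_{N\to\infty} N\sup_{\mathcal U}\mathcal R_N\ge v_*(\vartheta).$$
This remains true if the supremum is restricted to models with the same prior as $\vartheta$.

(c) Let $\vartheta$ consist of $d$ independent copies of any one-dimensional model with nonconstant $h$. Let $\varphi$ be a nonconstant function of the first coordinate. Then
$$v(\vartheta)\ge v_*(\vartheta)\ge ce^{cd},$$
with $c>0$ independent of $d$.

Theorem 3 takes $N\to\infty$ first. The next result holds at finite $N$.

Let the signal be Brownian motion in the angles $(x_0,x_1,\dots,x_d)$. Take $h=(\cos x_1,\dots,\cos x_d)$, $\varphi=\cos x_0$ and $t=1$. Let $\mathcal P_{d,r}$ be the set of smooth priors $1+g$ with $\sup\|D^jg\|_{\rm op}\le\frac12$ for $0\le j\le r$. All the resulting posteriors are within a factor $3$ of a product density.

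**Theorem 4 (no polynomial bound).** There are $c_r>0$ and an absolute constant $C$ with the following property. If $k\ge2$ is even and $N\le(d/k)^k$, then every estimator $F$ based on $Y$ and $N$ prior samples satisfies
$$\sup_{\pi_0\in\mathcal P_{d,r}}\mathbb E|F-\pi_1\varphi|^2\ge c_re^{-Ck}.$$

Hence, with polynomially many particles, the worst-case error stays bounded away from zero as $d\to\infty$. No bound $Ad^AN^{-a}$ can hold for any $A,a>0$: take $k>A/a$ and $N=\lfloor(d/k)^k\rfloor$.

## 3. Standard facts about the Zakai equation

Let $\mathcal F_t$ be the filtration generated by all initial values and noises. In this filtration $Y$ is a Brownian motion with bounded drift. For any progressively measurable $\theta\in[0,1]$, consider
$$du=(L^*u+F)\,dt+(\theta hu+E)\cdot dY+dM\tag{4}$$
on an interval of bounded length starting at $a$. Here $M$ is an $H^\alpha$-valued martingale driven by the $B^i$, with scalar bracket $\langle M\rangle$. Existence, uniqueness and Itô's formula follow from the variational theory of parabolic equations [17].

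**Lemma 5.**

(i) If $\|u_a\|_\alpha$, $\|F_t\|_\alpha$, $\|E_t\|_\alpha$ and $(d\langle M\rangle_t/dt)^{1/2}$ are $\mathcal O(\varepsilon)$, then so is $\|u_t\|_\alpha$.

(ii) Let $F=E=M=0$. The solution operator from $a$ to $a+1$ has a positive kernel $U(x,x')$ with
$$\|U\|_{C^r}+1/\min U=\mathcal O(1)$$
for each $r$, also conditionally on $\mathcal F_a$. On bounded time intervals, the solution started from $\pi_0$ obeys the same unconditional bounds.

*Proof.* (i) Gårding's inequality states that $2\langle u,L^*u\rangle_\alpha\le-c\|u\|_{\alpha+1}^2+C\|u\|_\alpha^2$. Itô's formula and Young's inequality then give
$$\tfrac d{dt}\mathbb E\|u\|_\alpha^{2q}\le C_q\big(\mathbb E\|u\|_\alpha^{2q}+\varepsilon^{2q}\big).$$
Apply Gronwall's lemma.

(ii) Apply the same argument to $\sum_{i=0}^{2\beta}(\delta(t-a))^i\|u\|_{i-\beta}^2$, where $\beta$ is an integer and $2\beta\delta\le c$. The dissipation absorbs the time derivatives of the weights. Thus the solution from $e^{i\xi\cdot x}$ has $H^\beta$ norm $\mathcal O(\langle\xi\rangle^{-\beta})$ at time $a+1$. Summing the Fourier series of $\delta_x$, with $\beta$ large, gives the kernel and its $C^r$ bounds.

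For $f\ge0$, the Feynman–Kac formula gives
$$\int U(x,x')f(x')\,dx'=\mathbb E'[f(X'_{a+1})e^\Xi],\qquad \Xi=\int\theta h(X')\cdot dY-\tfrac12\int\theta^2|h(X')|^2dt,$$
where $X'_a=x$. We have $\mathbb E[e^{-q\Xi}\mid\mathcal F_a,X']\le C_q$. By Jensen's inequality, $\mathbb E'[fe^\Xi]/\mathbb E'f$ therefore has bounded conditional negative moments.

The unit-time transition density of $X'$ is bounded below by a positive constant [3]. Letting $f\to\delta_{x'}$ and using Fatou's lemma gives $1/U(x,x')=\mathcal O(1)$, uniformly in $x,x'$. Integrating over a ball around a minimum of $U$ gives
$$1/\min U\le C\|U\|_{C^1}^{2d}\iint U^{-2d-1},$$
which proves the lower bound.

The same argument applies to the solution from $\pi_0$, because the signal density is bounded below by the maximum principle. ∎

For $\theta=1$, the homogeneous solution from $\pi_0$ is the unnormalized filter. We also use Clark's pathwise form; see [5]. If $\theta=1$ and $E=0$, then $\tilde u=e^{-h\cdot Y}u$ solves
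$$d\tilde u=\big[e^{-h\cdot Y}L^*(e^{h\cdot Y}\tilde u)-\tfrac12|h|^2\tilde u\big]dt+e^{-h\cdot Y}(F\,dt+dM).\tag{5}$$
This equation has no $dY$ term, and the $B^i$ remain Brownian motions given the signal and $Y$. The function $e^{h\cdot Y_s}Q_{s,t}f$ is the classical solution of the adjoint backward equation. The product rule gives
$$u_t(f)=u_0(Q_{0,t}f)+\int_0^tF_s(Q_{s,t}f)\,ds+\int_0^tdM_s(Q_{s,t}f).\tag{6}$$

## 4. The empirical measure stays regular

The gain depends on the particles in a way that becomes singular as the bandwidth shrinks. We never estimate this dependence. Instead, we show that the gain error has a dissipative structure, which keeps $\mu_t$ smooth up to Monte Carlo noise.

Put $H_j=\theta(h_j-\hat h_j)$ and $A_ju=\operatorname{div}(k_ju)$. Since $|\hat h|\le|h|_0$, all derivatives of $H_j$ are bounded by constants. Also $|k|_p\le\kappa:=n^{1/4}$.

Equation (1) gives $(A_j+H_j)S\mu=0$, and this holds trivially when $\theta=0$. The residual of the gain equation is therefore
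$$R_j:=(A_j+H_j)\mu=(A_j+H_j)T\mu.$$
Apply Itô's formula to (2), and use $\nabla^2:(k_jk_j^\top\mu)=A_j^2\mu+\operatorname{div}(\mu\,(k_j\cdot\nabla)k_j)$. This gives
$$d\mu=L^*\mu\,dt+\sum_j(H_j\mu-R_j)(dY^j-\theta\hat h_j\,dt)+\frac12\sum_jA_jR_j\,dt+dM,\tag{7}$$
where $dM(f)=N^{-1}\sum_i\sigma^\top\nabla f(X^i)\cdot dB^i$. The map $x\mapsto\delta_x$ is $C^2$ into $H^{-\ell}$. So (7) holds in that space, with $d\langle M\rangle/dt\le C/N$.

Let $\Lambda$ be the multiplier with symbol
$$\lambda(\xi)=\langle\xi\rangle^{-\ell}\min\{1,\langle\xi\rangle/n\}^J,$$
and put $z=\Lambda\mu$. The norm $\|z\|_0$ measures smoothness below frequency $n$ and is a weak norm above it. Inner products below are in $L^2$.

**Lemma 6.** For every particle configuration, with constants independent of $N$,
$$2\langle z,\Lambda L^*\mu\rangle\le-c\|z\|_1^2+C\|z\|_0^2,\tag{8}$$
$$\|\Lambda(H_j\mu-R_j)\|_0^2+\langle z,\Lambda A_jR_j\rangle\le C\|z\|_0^2+Cn^{-1/2}\|z\|_1^2,\tag{9}$$
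$$|\langle z,\Lambda(H_j\mu-R_j)\rangle|\le C\|z\|_0^2+Cn^{-1/2}\|z\|_0\|z\|_1.\tag{10}$$

*Proof. Step 1: commutators.* We have
$$\Big|\frac{\lambda(\xi)}{\lambda(\xi')}-1\Big|\le
\begin{cases}C\langle\xi-\xi'\rangle^{J+1}/\langle\xi'\rangle&\text{for all }\xi',\\ C\langle\xi-\xi'\rangle^{\ell+1}/n&\text{if }|\xi'|\ge n.\end{cases}\tag{11}$$
Indeed, $\log\lambda$ is a $J$-Lipschitz function of $\log\langle\xi\rangle$. If $|\xi-\xi'|\le\langle\xi'\rangle/2$, the left side is thus at most $C|\xi-\xi'|/\langle\xi'\rangle$. Otherwise $1\le2|\xi-\xi'|/\langle\xi'\rangle$, and the ratio is at most $C\langle\xi-\xi'\rangle^J$. When $|\xi'|\ge n$, the ratio is also at most $(\langle\xi'\rangle/\langle\xi\rangle)^\ell\le C\langle\xi-\xi'\rangle^\ell$.

By the first bound and Young's convolution inequality, $\Lambda f\Lambda^{-1}-f$ maps $H^\alpha$ to $H^{\alpha+1}$ uniformly in $n$, for smooth $f$. Hence $\Lambda L^*\Lambda^{-1}-L^*$ is uniformly of order one, and (8) follows from Gårding's inequality. We also get
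$$\|\Lambda(H_j\mu)\|_\alpha\le C\|z\|_\alpha,\qquad\alpha=0,1.\tag{12}$$

The symbol of $T$ lies in $[0,1]$, vanishes for $|\xi|\le n$, and is $1/n$-Lipschitz. Together with the second bound in (11), this gives
$$\|\Lambda(fT\mu)-fTz\|_1+\|fTz-T(fz)\|_1\le\frac Cn|f|_{\ell+2}\|z\|_1,\qquad\|Tu\|_\alpha\le\frac1n\|u\|_{\alpha+1}.\tag{13}$$

*Step 2: the leading part of the residual.* Drop the index $j$. For any $\nu$,
$$A(A+H)\nu=\nabla^2:(kk^\top\nu)+\operatorname{div}\big((Hk-(k\cdot\nabla)k)\nu\big).\tag{14}$$
Since $p=\ell+3$, the coefficients in (14) have $|\cdot|_{\ell+2}$ norm at most $C\kappa^2$. Also $\|Au\|_{\alpha-1}\le C\kappa\|u\|_\alpha$ for $\alpha=0,1$.

Put $y=Az$. Since $\Lambda$ and $T$ commute with derivatives, (13) gives
$$\|\Lambda R-(A+H)Tz\|_0+\|ATz-Ty\|_0+\|HTz\|_0\le C\kappa n^{-1}\|z\|_1,$$
$$\|\Lambda AR-A(A+H)Tz\|_{-1}\le C\kappa^2n^{-1}\|z\|_1.$$
Consequently,
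$$\|\Lambda R-Ty\|_0\le C\kappa n^{-1}\|z\|_1,\qquad\|\Lambda AR-ATy\|_{-1}\le C\kappa^2n^{-1}\|z\|_1.\tag{15}$$

*Step 3: cancellation.* We have $A^*=-A+\operatorname{div}k$ and $\|T(z\operatorname{div}k)\|_0\le C\kappa n^{-1}\|z\|_1$. Therefore
$$\|\Lambda R\|_0^2+\langle z,\Lambda AR\rangle=\|Ty\|_0^2-\langle y,Ty\rangle+O(\kappa^2n^{-1}\|z\|_1^2).$$
The leading part is nonpositive, because $T^2\le T$.

For the cross term, use (15), move $T$ to the other factor, and apply (12) and (13). This gives $|\langle\Lambda(H\mu),\Lambda R\rangle|\le C\kappa n^{-1}\|z\|_1^2$. Since $\kappa^2/n=n^{-1/2}$, we obtain (9).

Finally,
$$\langle z,Ty\rangle=\langle A^*Tz,z\rangle=-\langle Ty,z\rangle+O(\kappa n^{-1}\|z\|_0\|z\|_1).$$
Thus $\langle z,Ty\rangle$ is itself of the size of the error term. With (12) and (15), this proves (10). ∎

**Proposition 7.** Uniformly in $t\ge0$, we have $\|\Lambda\mu_t\|_0=\mathcal O(N^{-1/2})$ and
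$$\|R_j\|_{-p}+\|A_jR_j\|_{-p}=\mathcal O\big((nN)^{-1/2}\big).\tag{16}$$

*Proof.* Put $\mathcal E=\|z\|_0^2$ and fix an integer $q\ge2$. By (7) and Lemma 6, the drift of $\mathcal E$ is at most
$$-(c-Cn^{-1/2})\|z\|_1^2+C\mathcal E+C/N.$$
Its bracket has density at most $C\mathcal E(\mathcal E+n^{-1}\|z\|_1^2+N^{-1})$. Hence, for $N\ge N_0(q)$,
$$\frac d{dt}\mathbb E\mathcal E^q\le q\,\mathbb E\Big[\mathcal E^{q-1}\Big(-\frac c2\|z\|_1^2+C_q\mathcal E+\frac{C_q}N\Big)\Big].$$

Because $\mu$ is a probability measure,
$$|\hat z(\xi)|\le\langle\xi\rangle^{J}n^{-J}=\langle\xi\rangle^JN^{-1/2}.$$
Splitting at a large fixed frequency gives $C_q\mathcal E\le\frac c4\|z\|_1^2+C_q'/N$. By Young's inequality,
$$\tfrac d{dt}\mathbb E\mathcal E^q\le-c'\,\mathbb E\mathcal E^q+C_q''N^{-q}.$$

At time zero, $\|\Lambda\pi_0\|_0\le N^{-1/2}\|\pi_0\|_J$. Also $\|\mu_0-\pi_0\|_{-\ell}=\mathcal O(N^{-1/2})$, since this is an average of independent, centred, bounded Hilbert-space variables. This proves the first claim for $N\ge N_0(q)$. For smaller $N$ it follows from $\mathcal E\le C$.

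By (14), the left side of (16) is at most $C\kappa^2\|T\mu\|_{-\ell-1}\le Cn^{-1/2}\|z\|_0$. ∎

## 5. Proof of Theorem 1

On an interval of bounded length starting at $a$, let $dZ=Z\theta\hat h\cdot dY$ with $Z_a=1$. Then $Z^{\pm1}=\mathcal O(1)$, and (7) becomes
$$d(Z\mu)=L^*(Z\mu)\,dt+\theta hZ\mu\cdot dY+Z\Big(-R\cdot dY+\frac12\sum_jA_jR_j\,dt+dM\Big).\tag{17}$$

**Step 1: the cutoff is inactive.** Let $a=(t-1)_+$. Let $u$ be the homogeneous solution of (4) with the algorithm's own $\theta$. Start it from $\mu_a$ if $t>1$, and from $\pi_0$ otherwise. Put $\bar\rho=u_t/Z_t$ and $p'=3d+5$.

Lemma 5, (16) and (17) give
$$\|\mu_t-\bar\rho\|_{-p}=\mathcal O(N^{-1/2}),\qquad\mathcal B:=\|\bar\rho\|_{p'+1}+1/\min\bar\rho=\mathcal O(1).$$
Since $J=p+p'+1$,
$$\|\rho_t-\bar\rho\|_{p'}\le Cn^{p+p'}\|\mu_t-\bar\rho\|_{-p}+\|T\bar\rho\|_{p'}=\mathcal O(n^{-1}).\tag{18}$$

Testing (1) against $\psi_j$ bounds $\|K\|_0$. Differentiating (1) $i\ge1$ times and testing against the corresponding derivative of $\psi_j$ gives
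$$\|K\|_i\le C\,\frac{\|\rho\|_{C^i}}{\min\rho}\,(1+\|K\|_{i-1}).$$
By induction,
$$|K|_p\le C\|K\|_{p+d}\le C\big(\|\rho\|_{p'}+1/\min\rho\big)^C.$$

Fix a small $\delta>0$. By Markov's inequality, the event
$$\{\mathcal B\le n^\delta,\ \|\rho_t-\bar\rho\|_{p'}\le n^{-1/2}\}$$
has probability $1-O(N^{-q})$ for every $q$. On this event, for large $N$, we have $\min\rho_t\ge1/(2\mathcal B)\ge2/n$ and $|K|_p\le C\mathcal B^C\le n^{1/4}$. Thus $\theta_t=1$ there. Since $|k|_p\le n^{1/4}$ always, we conclude that
$$1-\theta_t=\mathcal O(N^{-q})\ \text{ for every }q,\qquad|k_t|_p=\mathcal O(1).\tag{19}$$

**Step 2: local errors.** Let $\Phi_{a,t}$ be the exact filter map from time $a$ to time $t$. Choose $0=t_0<t_1<\dots<t_I=t$, with $t_1\le1$ and all later gaps equal to one. Put
$$\bar\mu_1=\pi_{t_1},\qquad\bar\mu_i=\Phi_{t_{i-1},t_i}\mu_{t_{i-1}}\quad(i\ge2).$$

In (17), treat $(\theta-1)hZ\mu\cdot dY$ as one more forcing term, which is negligible by (19). Let $D$ be the difference between $Z\mu$ and the exact unnormalized solution corresponding to $\bar\mu_i$. Lemma 5(i) gives $\|D\|_{-p}=\mathcal O(N^{-1/2})$ at time $t_i$. Since $\mu_{t_i}-\bar\mu_i=(D-D(1)\bar\mu_i)/Z$,
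$$\|\mu_{t_i}-\bar\mu_i\|_{-p}=\mathcal O(N^{-1/2}).\tag{20}$$

**Step 3: summing the errors.** We use the Hilbert metric as in [4] and the telescoping argument of [10]. For positive functions let $\mathsf d(f,g)=\operatorname{osc}\log(f/g)$. For probability densities, $\|f-g\|_{L^1}\le2\mathsf d(f,g)$. By Birkhoff's theorem [7], a positive kernel $U$ contracts $\mathsf d$ by a factor of at most $1-\min U/\max U$.

Let $U_i$ be the exact kernel on $[t_i,t_{i+1}]$, and let $\varepsilon_i=\min U_i/\max U_i$. Lemma 5(ii) gives $\mathbb E[\varepsilon_i\mid\mathcal F_{t_i}]\ge c>0$. So, for $q\ge1$,
$$\mathbb E\prod_{i<j<I}(1-\varepsilon_j)^q\le(1-c)^{I-i-1}.$$
For probability measures $\mu,\mu'$ we also have
$$\mathsf d(U_i\mu,U_i\mu')\le C\frac{\|U_i\|_{C^p}}{\min U_i}\|\mu-\mu'\|_{-p}.$$

Now write
$$\mu_t-\pi_t=\sum_{i=1}^I\big(\Phi_{t_i,t}\mu_{t_i}-\Phi_{t_i,t}\bar\mu_i\big).$$
By the last two bounds, (20) and Hölder's inequality, the $i$th term has $L^q(\Omega;H^{-p})$ norm at most $C_qN^{-1/2}e^{-c_q(I-i)}$. Summing proves the uniform bound.

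**Step 4: the mean-field limit.** Let $\bar K_t$ solve (1) with $\pi_t$ in place of $\rho_t$. By (5), $\pi_t$ is positive and continuous in every $C^r$. Hence $\bar K_t$ is continuous in every $C^r$. Let $\bar X^i$ be the strong solution of (2) with $(k,\theta,\hat h)$ replaced by $(\bar K,1,\pi_th)$, using the same initial value and noises. These processes are independent and identically distributed given $Y$.

As in (18), $\|\rho_t-\pi_t\|_{p'}=\mathcal O(1/n)$. The solution of (1) depends continuously on a positive density. With (19), this shows that the sup-norm difference between the two coefficient fields tends to zero in $L^2(dt\otimes\mathbb P)$ on bounded intervals.

Stop when $\|\bar K_t\|_{C^2}$ exceeds a fixed level and apply Gronwall's lemma. Letting the level grow gives $X^i\to\bar X^i$ locally uniformly in probability. By exchangeability and the conditional law of large numbers,
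$$\pi_tf=\lim_N\mu_tf=\mathbb E[f(\bar X^1_t)\mid Y]$$
for smooth $f$. So $\bar K_t$ is the gain of the conditional law of $\bar X^i_t$, as the mean-field FPF requires. ∎

## 6. Proof of Theorem 2

Take $a=0$ in (17). Let $u$ be the unnormalized filter, and put $\zeta_s=u_s(1)$ and $D=Z\mu-u$. Since $d\zeta=\zeta\,\pi_s(h)\cdot dY$, we have $\zeta^{\pm1}=\mathcal O(1)$. As in Step 2 above, $\|D_s\|_{-p}=\mathcal O(N^{-1/2})$. In particular, $Z_s-\zeta_s=D_s(1)=\mathcal O(N^{-1/2})$.

Define $D^\circ$ by
$$dD^\circ=L^*D^\circ ds+hD^\circ\cdot dY+\zeta\,dM,\qquad D^\circ_0=\mu_0-\pi_0.$$
The difference $D-D^\circ$ is forced only by the residual terms, the cutoff term and $(Z-\zeta)\,dM$. By (16), (19) and Lemma 5(i), it is $\mathcal O((nN)^{-1/2})$ in $H^{-p}$. Therefore
$$\mu_t\varphi-\pi_t\varphi=\frac{D_t(\varphi-\pi_t\varphi)}{Z_t}=\frac{D_t^\circ(\varphi-\pi_t\varphi)}{\zeta_t}+\mathcal O\big((nN)^{-1/2}\big).$$
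Apply (6), and use $\zeta_t/\zeta_s=\pi_s(Q_{s,t}1)$ and $\pi_0G_0=0$. This gives (3).

Next, apply Lemma 5(i) in $H^{-\beta}$ to the initial data $e^{i\xi\cdot x}$. For smooth $f$, it shows that the Fourier coefficients of $Q_{s,t}f$ are $\mathcal O(\langle\xi\rangle^{-\beta})$ for each $\beta$. Thus $\|G_s\|_{C^r}=\mathcal O(1)$ for each $r$.

Write $\sqrt N$ times the main term of (3) as $I_N+M_N$, where $I_N$ is the initial sum and $M_N$ is the martingale. By Theorem 1,
$$\langle M_N\rangle=\int_0^t\mu_s(\Gamma G_s)\,ds=\int_0^t\pi_s(\Gamma G_s)\,ds+\mathcal O(N^{-1/2}).$$
Given $Y$, the terms $I_N$ and $M_N$ are orthogonal. This proves the mean-square formula.

The bracket is bounded by a function of $Y$, so for real $\tau$,
$$\mathbb E\big[e^{i\tau(I_N+M_N)+\tau^2\langle M_N\rangle/2}\mid Y\big]=\mathbb E[e^{i\tau I_N}\mid Y]\longrightarrow e^{-\tau^2\pi_0(G_0^2)/2}.$$
Hence the conditional characteristic function of $I_N+M_N$ converges in probability to $e^{-\tau^2V/2}$. ∎

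## 7. Proof of Theorem 3

We use the integration by parts behind the van Trees inequality [12], in a direction that depends on $Y$. We may assume $|F_N|\le\|\varphi\|_\infty$.

**Perturbed models.** Fix $\vartheta\in\mathcal U$. Choose finitely many smooth functions $f_l$ with $\pi_0f_l=0$, and smooth vector fields $a_l(s,x)$. Put
$$f_\alpha=\sum_l\alpha_lf_l,\qquad a_\alpha=\sum_l\alpha_la_l,\qquad\vartheta^\alpha=\big(\pi_0(1+f_\alpha),\,b+\sigma a_\alpha\big).$$
Then $\vartheta^\alpha\in\mathcal U$ for small $\alpha$. Let $u^\alpha$ be its unnormalized filter, and let $\Psi(\alpha,Y)=u_t^\alpha(\varphi)/u_t^\alpha(1)$.

Let $\mathcal K$ be the event that $\sup_{s\le t}|Y_s|$ is at most a given constant. On $\mathcal K$, the coefficients of (5) are affine in $\alpha$ and uniformly smooth in $x$. Its solution is uniformly positive by the maximum principle. Hence, uniformly on $\mathcal K$ as $\alpha\to0$:

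- the likelihood ratio $u^\alpha_t(1)/u_t(1)$ of $Y$ tends to $1$;
- $\nabla_\alpha\Psi(\alpha,Y)\to\nabla_\alpha\Psi(0,Y)$.

The derivative of $u^\alpha$ at zero in direction $c$ has initial value $\pi_0f_c$ and forcing $-\operatorname{div}(\sigma a_cu)$. Thus (6) gives
$$c\cdot\nabla_\alpha\Psi(0,Y)=\pi_0(f_cG_0)+\int_0^t\pi_s(a_c\cdot\sigma^\top\nabla G_s)\,ds.$$

**The information inequality.** Let $c=c(Y)$ be bounded and vanish outside $\mathcal K$. Fix $\varepsilon>0$. Let $\sqrt N\alpha$ have a fixed smooth compactly supported density with Fisher information at most $\varepsilon$. Write $g_N$ for the density of $\alpha$.

Under a new law $\bar{\mathbb P}$, draw $\alpha\sim g_N$, draw $Y$ independently from its law under $\vartheta$, and run the simulator with $\vartheta^\alpha$. By Girsanov's theorem, the logarithmic derivative of the joint density in direction $c$ is
$$\Sigma=c\cdot\nabla\log g_N(\alpha)+\sum_i\frac{f_c(\eta^i)}{1+f_\alpha(\eta^i)}+\sum_i\int_0^ta_c(s,X^i_s)\cdot dB^i_s.$$
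Its three terms are orthogonal given $Y$. Integration by parts in $\alpha$ gives
$$\bar{\mathbb E}[(F_N-\Psi)\Sigma]=\bar{\mathbb E}[c\cdot\nabla_\alpha\Psi].\tag{21}$$

We also have $N1_{\mathcal K}(F_N-\Psi)^2\ge2(F_N-\Psi)\Sigma-\Sigma^2/N$. The convergence of the likelihood ratio gives
$$\sup_{\mathcal U}\mathcal R_N\ge(1-o(1))\,\bar{\mathbb E}[1_{\mathcal K}(F_N-\Psi)^2].$$
Combining these facts,
$$\begin{aligned}\liminf_NN\sup_{\mathcal U}\mathcal R_N\ \ge\ &\mathbb E\,\pi_0(2f_cG_0-f_c^2)+2\,\mathbb E\int_0^t\pi_s(a_c\cdot\sigma^\top\nabla G_s)\,ds\\&-\limsup_N\bar{\mathbb E}\int_0^t\mu_s(|a_c|^2)\,ds-\varepsilon\|c\|_\infty^2.\end{aligned}\tag{22}$$
As the finite families, $\mathcal K$ and $c$ vary, the pairs $(f_c,a_c)$ are dense among $Y$-measurable pairs
$$(f,a)\in L^2(\Omega;C(\mathbb T))\times L^2(\Omega\times[0,t];C(\mathbb T)^d),\qquad\pi_0f=0.$$

**(a)** Since $|\alpha|=O(N^{-1/2})$, the likelihood ratio of the simulator data relative to $\vartheta$ has bounded second moment. So $\mu_s\to\pi_s$ in probability under $\bar{\mathbb P}$ too. The limsup in (22) therefore equals $\mathbb E\int\pi_s(|a_c|^2)\,ds$.

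Let $\varepsilon\to0$, and then let $(f_c,a_c)\to(G_0,\sigma^\top\nabla G)$. The bound becomes $v(\vartheta)$. Equality for the FPF follows from Theorem 2, whose constants are uniform on $\mathcal U$. The FPF is unweighted by Theorem 1.

**(b)** Take all $f_l=0$. Under $\bar{\mathbb P}$, the position $X^i_s$ is conditionally independent of $Y$ given $\mathcal Y_s$. The limsup in (22) is therefore at most
$$\mathcal I(a_c):=\int_0^t\mathbb E\sup_x\mathbb E\big[|a_c(s,x)|^2\mid\mathcal Y_s\big]\,ds.$$
The seminorm $\mathcal I^{1/2}$ is continuous on the space above. After letting $\varepsilon\to0$, we may thus insert
$$a(s,x)=\frac{\pi_s\gamma_s}{\gamma_s(x)+\delta}\,\sigma^\top\nabla G_s(x).$$
For this field, $\mathcal I(a)\le v_*$. Also, as $\delta\downarrow0$,
$$\mathbb E\int_0^t\pi_s(a\cdot\sigma^\top\nabla G_s)\,ds=\mathbb E\int_0^t(\pi_s\gamma_s)\,\pi_s\Big(\frac{\gamma_s^2}{\gamma_s+\delta}\Big)ds\longrightarrow v_*.$$
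The lower bound is $2v_*-v_*=v_*$.

**(c)** Jensen's inequality gives $v\ge v_*$. In the one-dimensional model, define
$$\bar w_s(x)=\mathbb E[w_s(x)^2\mid\mathcal Y_s]^{1/2},\qquad\omega_s=\mathbb E[(\pi_s\bar w_s)^2],\qquad c_s=\mathbb E[(\pi_s\gamma_s)^2].$$
In the product model, $G_s(x)=G^{(1)}_s(x_1)\prod_{i\ge2}w^{(i)}_s(x_i)$. Keeping only the $x_1$ derivative and using independence gives
$$v_*\ge\int_0^tc_s\,\omega_s^{d-1}\,ds.\tag{23}$$
As $s\uparrow t$, we have $\Gamma G_s^{(1)}\to\Gamma\varphi\not\equiv0$. So $c_s>0$ for $s$ near $t$.

We claim that $\omega_s>1$ for $s<t$. Let $\mathbb P_0$ be the reference law under which $Y$ is Brownian motion. Its likelihood ratio is $d\mathbb P/d\mathbb P_0=\zeta_t$ on $\mathcal Y_t$, so
$$\mathbb E[w_s(x)\mid\mathcal Y_s]=\mathbb E_0[Q_{s,t}1(x)\mid\mathcal Y_s]=1.$$
Thus $\bar w_s\ge1$. If $\omega_s=1$, positivity of $\pi_s$ and continuity force $Q_{s,t}1$ to be almost surely constant in $x$. But for $s<s'<t$, Girsanov's theorem gives
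$$\mathbb E_0\big[Q_{s,t}1(x)(Y_{s'}-Y_s)\big]=\int_s^{s'}\mathbb E[h(X_u)\mid X_s=x]\,du.$$
Dividing by $s'-s$ and letting $s'\downarrow s$ would show that $h$ is constant. This proves the claim.

For some $\delta>0$, the set $\{s:c_s\ge\delta,\ \omega_s\ge1+\delta\}$ therefore has positive measure. Now (23) gives $v_*\ge ce^{cd}$. ∎

## 8. Proof of Theorem 4

Write $x=(x_1,\dots,x_d)$ and $u(x)=d^{-1/2}(\cos x_i)_{1\le i\le d}$, so that $|u|\le1$. Let $\Theta\in(\mathbb R^d)^{\otimes k}$ have independent standard normal entries. For $0<\delta\le\frac12$, use the random prior $1+g_\Theta$, where
$$P_\Theta(x)=\langle\Theta,u(x)^{\otimes k}\rangle,\qquad g_\Theta(x_0,x)=\delta\cos x_0\,\sin P_\Theta(x).$$

Let $\mathsf x$ be the initial value of the observed coordinates. It is uniform for every $\Theta$, so $(\mathsf x,Y)$ is independent of $\Theta$. Integrating out $x_0$ gives
$$\Psi(\Theta,Y):=\pi_1\varphi=\tfrac12\delta e^{-1/2}\,\mathbb E[\sin P_\Theta(\mathsf x)\mid Y,\Theta].$$
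We may assume $|F|\le\delta$, since truncation reduces the risk under all these priors.

**The Bayes risk.** Put $\bar u=\mathbb E[u(\mathsf x)\mid Y]$ and $c=\bar u^{\otimes k}$, so that $|c|\le1$. The number
$$\beta:=\mathbb E\langle\bar u,u(\mathsf x)\rangle=\mathbb E\big[\mathbb E[\cos\mathsf x_1\mid Y^1]^2\big]$$
does not depend on $d$. It is positive, because $\mathbb E[Y^1_1\cos\mathsf x_1]=1-e^{-1/2}$.

For fixed $x$, we have $\mathbb E\cos P_\Theta(x)=e^{-|u(x)|^{2k}/2}\ge e^{-1/2}$. Since $k$ is even, Jensen's inequality gives
$$\mathbb E[c\cdot\nabla_\Theta\Psi]=\tfrac12\delta e^{-1/2}\,\mathbb E\big[\cos P_\Theta(\mathsf x)\,\langle\bar u,u(\mathsf x)\rangle^k\big]\ge\frac{\delta\beta^k}{2e}.$$

Under Lebesgue measure, the $\cos x_i$ are independent, symmetric and bounded by one. Khintchine's inequality gives
$$\int\langle\bar u,u(x)\rangle^{2k}dx\le(2k-1)!!\,d^{-k}\le(k/d)^k.$$
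The score in direction $c$ is
$$\Sigma=-\langle c,\Theta\rangle+\sum_i\frac{c\cdot\nabla_\Theta g_\Theta(\eta^i)}{1+g_\Theta(\eta^i)}.$$
It satisfies $\mathbb E\Sigma^2\le1+2\delta^2N(k/d)^k\le2$. Integration by parts as in (21), followed by Cauchy–Schwarz, yields
$$\mathbb E(F-\Psi)^2\ge\delta^2\beta^{2k}/60.\tag{24}$$

**Smoothness of the prior.** Let $\|\Theta\|$ be the norm of $\Theta$ as a $k$-linear form. The unit sphere has a $1/(2k)$-net with at most $(5k)^d$ points. The norm $\|\Theta\|$ is at most twice the maximum of $|\Theta|$ over $k$-tuples from this net. Hence, for a large absolute constant $C_0$,
$$\mathbb P(\|\Theta\|>C_0k\sqrt d)\le2(5k)^{kd}e^{-C_0^2k^2d/8}\le\beta^{2k}/480.$$
The loss is at most $4\delta^2$. By (24), some $\Theta$ with $\|\Theta\|\le C_0k\sqrt d$ therefore has risk at least $\delta^2\beta^{2k}/120$.

For $j\ge1$ we have $\|D^ju\|_{\rm op}\le d^{-1/2}$. Each of the $k^j$ terms in $D^jP_\Theta$ contains at least one differentiated factor. Thus
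$$\|D^jP_\Theta\|_{\rm op}\le k^j\|\Theta\|d^{-1/2}\le C_0k^{2j}.$$
The chain rule gives $\|D^jg_\Theta\|_{\rm op}\le C_rk^{2r}\delta$ for $j\le r$, with $C_r\ge1$.

Choose $\delta=1/(2C_rk^{2r})$. Then $1+g_\Theta\in\mathcal P_{d,r}$, and its risk is at least
$$\frac{\beta^{2k}}{480\,C_r^2k^{4r}}\ge c_re^{-Ck}.\qquad∎$$
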